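\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\AA{{\mathbb A}}
\def\SS{{\mathbb S}}
\def\Sp{{\mathbf S}}
\def\T{{\mathcal T}}
\def\C{{\mathcal C}}
\def\Fix{\operatorname{Fix}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Finite group actions on 3-manifolds and cyclic branched covers of links:
the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed hyperbolic $3$-manifold is a totally ramified cyclic
branched cover of $\Sp^3$ in at most nine ways, with no restriction on the
degrees or on the number of components of the branch links. At most three of
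these covers have odd degree, and at most three have even degree greater than
two. Each bound is attained. They follow from a theorem on finite groups acting
on arbitrary closed $3$-manifolds. We also show that $\AA_5$ is the only
non-abelian simple group which acts on a closed $3$-manifold and contains a
hyperelliptic involution.
\end{abstract}

\section{Introduction}

Let $L$ be a link in $\Sp^3$. A homomorphism from its group onto $\ZZ/n$ which
sends every meridian to a generator defines a \emph{totally ramified} cyclic
cover of $\Sp^3$ branched along $L$. Every cyclic branched cover of a knot is of
this kind, and so is every cyclic branched cover of prime degree. We ask how
many such descriptions a single $3$-manifold can have.

For hyperbolic manifolds the question has been studied in two settings. The
first is that of knots. Zimmermann \cite{Z} treated a fixed degree, and Reni and
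Zimmermann \cite{RZ} began the comparison of different degrees. Mecchia
\cite{Me1} conjectured a universal bound, and Boileau, Franchi, Mecchia,
Paoluzzi and Zimmermann \cite{BFMPZ} proved that there are at most fifteen
knots. They left the optimal value open, and fifteen is still the bound given in
the recent survey \cite{P}. The second setting is that of degree two. Here there
are at most nine knots \cite{Re}, at most nine links with two components
\cite{MR}, and at most three links with more components \cite{MZ,Me2}. For links
and varying degrees no universal bound seems to have been known.

Our first result settles the general case. Two covers with total space $M$ are
called \emph{equivalent} if their deck groups are conjugate in $Diff^+(M)$. They
then have the same degree and equivalent branch links.

\begin{Theorem}\label{th:hyp}
Up to equivalence, a closed hyperbolic $3$-manifold is a totally ramified cyclic
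branched cover of $\Sp^3$ in at most nine ways. At most three of these covers
have odd degree, and at most three have even degree greater than two. All three
bounds are attained.
\end{Theorem}

All manifolds in this paper are connected and orientable, and all actions are
smooth, faithful and orientation-preserving.

\begin{definition}
A non-trivial finite cyclic group $H$ acting on a closed $3$-manifold $M$ is
\emph{hyperelliptic} if $M/H\cong\Sp^3$ and all non-trivial elements of $H$ have
the same fixed-point set $\Fix(H)$. This set need not be connected.
\end{definition}

These are exactly the deck groups of totally ramified cyclic covers. If $M$ is
hyperbolic, each of them is conjugate into the finite group $Isom^+(M)$ by
\cite{BLP,DL}. The bounds in Theorem~\ref{th:hyp} therefore follow from the next
statement.

\begin{Theorem}\label{th:main}
Let $G$ be a finite group acting on a closed $3$-manifold $M\not\cong\Sp^3$.
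Then $G$ has at most nine conjugacy classes of hyperelliptic subgroups. At most
three classes consist of groups of odd order, and at most three of groups of
even order greater than two.
\end{Theorem}

Every non-trivial subgroup of a cyclic group of rotations of $\Sp^3$ is
hyperelliptic, so we obtain a characterisation of the sphere.

\begin{Corollary}
A closed $3$-manifold is homeomorphic to $\Sp^3$ if and only if some finite
group acting on it has ten conjugacy classes of hyperelliptic subgroups, or four
such classes of odd order.
\end{Corollary}

Mecchia \cite{Me2} and Frisch Sbarra and Mecchia \cite{FM} showed that a
non-abelian simple group containing a hyperelliptic involution is $PSL_2(q)$
with $q$ odd, or one of four small groups. The second paper asks which of these
occur. The answer was known when the fixed-point set is connected (Zimmermann,
see \cite{FM}). We give it in general.

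\begin{Theorem}\label{th:simple}
A non-abelian finite simple group which acts on a closed $3$-manifold and
contains a hyperelliptic involution is isomorphic to $\AA_5$.
\end{Theorem}

The argument of \cite{BFMPZ} starts from the fact that, for a knot, the
normaliser of the deck group preserves a circle and so has an abelian subgroup
of index at most two. This fails for links. The normaliser may be non-solvable,
and it may act on the deck group by automorphisms other than inversion. We use
instead the simple connectivity of the quotient, which constrains the whole
singular graph of $M/G$. Simple groups enter the proof of Theorem~\ref{th:main}
only through a theorem of Mecchia \cite{Me1}, which rests on the
Gorenstein--Harada classification.

The bound nine is attained by double covers of knots, by a theorem of Kawauchi
\cite{Ka}. Examples for the other two bounds are given in the Appendix. They
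also show that total ramification cannot be dropped. We do not know whether the
number of covers of degree greater than two, both parities taken together, is
always at most three.

Section~\ref{sec:sketch} outlines the proof of Theorem~\ref{th:main}.
Section~\ref{sec:hyp} contains the topological preliminaries and
Section~\ref{sec:groups} the algebraic ones. In Section~\ref{sec:psl} we exclude
the quotients $PSL_2(q)$ with $q>5$. Theorems~\ref{th:main} and~\ref{th:simple}
are proved in Sections~\ref{sec:proof} and~\ref{sec:simple}.

\section{Sketch of the proof of Theorem~\ref{th:main}}\label{sec:sketch}

If $G$ contains a hyperelliptic subgroup $H$, a representation of the orbifold
group of $M/G$ which kills the meridians coming from $H$ factors through $G$.
Linking numbers with cycles of the singular graph thus give characters of $G$.
These show that among four classes of order greater than two, one has an axis
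which is reversed by an involution.

If the four classes have odd order, this involution has connected fixed-point
set, and Mecchia's theorem describes $G$ modulo its solvable radical. The groups
$PSL_2(q)$ with $q>5$ are excluded by deforming their natural representation. A
dimension count produces a lift, and simple connectivity forces the lift to have
finite image. For the six remaining groups a Sylow argument shows that the four
orders are pairwise coprime, and there are not enough primes.

Classes of even order greater than two are counted inside a Sylow $2$-subgroup.
The involutions commuting with a given one act on a $3$-sphere, where they
generate a group of rank at most two.

Ten classes would therefore include at least four classes of involutions. The
relevant $2$-groups then have rank at most four, and a trivalent graph with
first Betti number four has at most nine edges. It remains to see that a class
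of odd order cannot coexist with seven classes of even order.

\section{Hyperelliptic subgroups and their properties}\label{sec:hyp}

From now on $G$ is a finite group acting on a closed $3$-manifold
$M\not\cong\Sp^3$. We write $N(\cdot)$ and $C(\cdot)$ for normalisers and
centralisers in $G$, and $d(S)$ for the minimal number of generators of $S$. An
\emph{axis} is a component of the fixed-point set of a non-trivial element.
Since $M\not\cong\Sp^3$, every hyperelliptic subgroup has at least one axis.

\begin{remark}\label{rem:axis}
Point stabilisers embed in $SO(3)$, so they are cyclic, dihedral or
\emph{polyhedral} ($\AA_4$, $\SS_4$, $\AA_5$). Let $G_A$ be the stabiliser of an
axis $A$. The elements of $G_A$ which preserve the orientation of $A$ form an
abelian group $G_A^+$ of rank at most two. The other elements \emph{reverse}
$A$. They are involutions, have fixed points on $A$, and invert $G_A^+$. In
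particular no subgroup of $G_A$ maps onto a subgroup of index at most five in
$\AA_5$. The pointwise stabiliser of $A$ is cyclic.
\end{remark}

\begin{remark}\label{rem:sphere}
A finite group acting on $\Sp^3$ is conjugate into $SO(4)$ \cite{BLP,DL}. This
applies to $N(H)/H$ acting on $M/H$ when $H$ is hyperelliptic. A non-trivial
element with fixed points is then a rotation about one unknotted circle. The
group $SO(4)=(\Sp^3\times\Sp^3)/\{\pm1\}$ has two projections to $SO(3)$, each
with kernel $\Sp^3$, and both preserve the order of a rotation. If both
projections of a finite subgroup are cyclic, for instance if it has odd order,
then it lies in a maximal torus. It then has at most two axes and preserves each
of them.
\end{remark}

\begin{Lemma}\label{lem:TI}
Distinct hyperelliptic subgroups have no common axis. Hence they intersect
trivially, and $N(P)=N(H)$ for every non-trivial subgroup $P$ of a hyperelliptic
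subgroup $H$.
\end{Lemma}

\begin{proof}
Suppose that $H$ and $H'$ share an axis $A$ and that $H'\not\le H$. The two
groups commute. An element of $H'\setminus H$ induces a rotation of $M/H$ whose
axis is the image of $A$. So this image is unknotted and $\Fix(H')=A$. Also
$\Fix(H)=A$: this is clear if $H\le H'$, and follows by symmetry otherwise. Thus
$M$ is a cyclic branched cover of the trivial knot, which is excluded.
\end{proof}

\begin{Lemma}\label{lem:proj}
Let $H$ and $H'$ be hyperelliptic subgroups with disjoint fixed-point sets, and
let $1\ne P'\le H'$ normalise $H$. Then $P'$ acts on $M/H$ with a single axis
$B$, whose preimage in $M$ is $H\cdot\Fix(H')$. The group $N_H(H')$ is
transitive on the axes of $H'$.
\end{Lemma}

\begin{proof}
The projection to $M/H$ is a local homeomorphism near $\Fix(H')$. So the image
of $\Fix(H')$ is open and closed in the axis $B$ of any non-trivial element of
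$P'$, and equals $B$. The components of the preimage of $B$ are permuted
transitively by $H$. An element which takes one axis of $H'$ to another
normalises $H'$ by Lemma~\ref{lem:TI}.
\end{proof}

For $K\le G$ let $\pi_K$ be the group of all lifts of elements of $K$ to the
universal cover of $M$. Its elements with fixed points are called
\emph{elliptic}. The singular set $\Gamma_K$ of $M/K$ is a disjoint union of
trivalent graphs and circles, and we count the circles as edges. Each edge is
labelled by the order of its isotropy group. The group $\pi_K$ is obtained from
$\pi_1(M/K\setminus\Gamma_K)$ by killing the $m$-th power of the meridian of
each edge of label $m$.

\begin{Lemma}\label{lem:gen}
Let $K\le G$ contain a hyperelliptic subgroup $H$.
\begin{enumerate}
\item If the prime $p$ does not divide $|H|$, then $H$ has no non-zero
invariants or coinvariants on $H_1(M;\FF_p)$. The space $M/K$ is a rational
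homology sphere.
\item The group $\pi_H$ is generated by elliptic elements. A homomorphism of
$\pi_K$ which kills them factors through $K$.
\item If $K$ is generated by elements with fixed points, then $M/K\cong\Sp^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part 1 follows from the transfer. By \cite{Ar}, $\pi_1(M/K)$ is the quotient of
$\pi_K$ by the subgroup generated by its elliptic elements. Applied to $H$, this
gives Part 2, because $\pi_1(M)\le\pi_H$. In Part 3, $\pi_K$ is generated by
$\pi_H$ and elliptic elements, so $M/K$ is simply connected and the Poincar\'e
conjecture applies.
\end{proof}

Suppose that $M/K$ is a rational homology sphere. Let $c$ be a $1$-cycle of
$\Gamma_K$ with coefficients $0,\pm1$, all of whose edges have labels divisible
by $m$. Then $\frac1m\,\mathrm{lk}(\cdot,c)$ defines a \emph{character}
$\pi_K\to\QQ/\ZZ$. It takes the value $\pm1/m$ on the meridians of the edges of
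$c$ and kills all other meridians. If $M/K\cong\Sp^3$, Alexander duality gives
\begin{equation}\label{eq:dual}
H^1(\pi_K;\FF_2)\cong H_1(\Gamma_K^{ev};\FF_2),
\end{equation}
where $\Gamma_K^{ev}$ is the union of the edges with even label.

\begin{Lemma}\label{lem:char}
Let $H,H'\le K$ be hyperelliptic and not conjugate in $K$. Suppose that no
element of $K$ reverses a given axis $A$ of $H'$. Then there is a character
$K\to\QQ/\ZZ$ which is injective on $H'$ and kills the pointwise stabiliser of
every axis which is not a $K$-translate of $A$. In particular all axes of $H'$
are $K$-translates of $A$.
\end{Lemma}

\begin{proof}
The quotient of $A$ by its stabiliser in $K$ is an oriented circle. It maps to
$\Gamma_K$ injectively away from the vertices, and so defines a cycle whose
edges all have the same label $m$. By Lemma~\ref{lem:TI} no axis of $H$ is a
$K$-translate of $A$. The character of the cycle therefore factors through $K$,
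by Lemma~\ref{lem:gen}.
\end{proof}

\begin{Proposition}\label{prop:four}
If $K\le G$ contains hyperelliptic subgroups $H_1,\dots,H_4$ of orders greater
than two, no two conjugate in $K$, then some element of $K$ reverses an axis of
some $H_i$.
\end{Proposition}

\begin{proof}
Suppose not. Let $\lambda_1,\lambda_2,\lambda_3$ be the characters of
Lemma~\ref{lem:char} for $H_1,H_2,H_3$. They vanish on the normal closure $N$ of
$H_4$ in $K$. By Lemma~\ref{lem:gen}, $M/N\cong\Sp^3$. Let $X\le SO(4)$ be the
image of $\langle H_1,H_2,H_3\rangle$ in $K/N$. The three characters map $X$
onto a copy of $H_1\times H_2\times H_3$, so $H_1,H_2,H_3$ embed in $X$ as
groups of rotations. Their axes are distinct, because for $j\neq i$ the
character $\lambda_j$ kills the stabiliser of a generic point of $\Fix(H_i)$.

By Remark~\ref{rem:sphere} some projection of $X$ to $SO(3)$ is not cyclic. It
is generated by elements of order greater than two, so it is $\AA_4$, $\SS_4$ or
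$\AA_5$. Accordingly the three orders lie in $\{3\}$, $\{3,4\}$ or $\{3,5\}$.
The kernel of the projection is a finite subgroup of $\Sp^3$, whose
abelianisation is cyclic or $(\ZZ/2)^2$. Hence $H_1\times H_2\times H_3$ has a
subgroup which is cyclic or $(\ZZ/2)^2$, of index dividing $3$, $2$ or $1$
respectively. Two of the three orders are equal, and this is impossible in each
case.
\end{proof}

\begin{Corollary}\label{cor:nopoly}
If no point stabiliser is polyhedral, then $G$ has at most three classes of
hyperelliptic subgroups of order greater than two.
\end{Corollary}

\begin{proof}
Otherwise let $K$ be generated by representatives of four classes. By
Proposition~\ref{prop:four}, $\Gamma_K$ has a vertex. At each vertex at least
two of the three half-edges have label $2$, so the edges of label $2$ contain a
cycle. Its character is non-trivial. But it factors through $K$ and kills the
four generating subgroups, whose edges have labels greater than two.
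\end{proof}

\section{Group theoretical results}\label{sec:groups}

We begin with two lemmas on $p$-groups. A family of subgroups, or of
involutions, is \emph{closed} if it is invariant under conjugation by its own
members.

\begin{Lemma}\label{lem:growth}
Let $\C\subsetneq\T$ be closed families in a finite $p$-group. Then some member
of $\T\setminus\C$ normalises the family $\C$.
\end{Lemma}

\begin{proof}
Take a subnormal series
$\langle\C\rangle=Y_0\lhd Y_1\lhd\dots\lhd\langle\T\rangle$, and let $Y_i$ be
the first term containing a member of $\T\setminus\C$. If $i=0$, that member
normalises $\C$. If $i>0$ it does so too, because $\C$ is the set of members of
$\T$ contained in $Y_{i-1}$.
\end{proof}

A \emph{dihedral set} is the set of conjugates of two involutions $s,s'$ in a
$2$-group $\langle s,s'\rangle$. We allow $s=s'$. If $\T$ is a set of
involutions and $t\in\T$, we write $\T_t$ for the set of members of
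$\T\setminus\{t\}$ which commute with $t$.

\begin{Lemma}\label{lem:inv}
Let $\T$ be a closed set of involutions generating a finite $2$-group $W$.
Suppose that for every $t\in\T$:
\begin{enumerate}
\item[(i)] $\T_t$ is empty or a dihedral set;
\item[(ii)] if $s\in\T_t$, then $st$ is not a square in $C_W(t)$.
\end{enumerate}
Then $\T$ consists of at most three conjugacy classes of $W$.
\end{Lemma}

\begin{proof}
Choose $t$ with $|\T_t|$ maximal, and suppose first that $|\T_t|\geq2$. The set
$\C=\{t\}\cup\T_t$ is closed and meets at most three classes. If $\C\neq\T$,
some $u\in\T\setminus\C$ normalises $\C$. If $|\T_t|\geq4$, then $t$ is the only
member of $\C$ commuting with all the others, so $u$ commutes with $t$, a
contradiction. If $|\T_t|=2$, then $\C$ consists of three commuting involutions
and $u$ centralises one of them. This contradicts the maximality of $|\T_t|$.

Now suppose that $|\T_t|\le1$ for all $t$ and that $|\T|\ge 2$. Let
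$\C\subset\T$ be a dihedral set of maximal size $m\geq2$. Write
$\C=s\langle\rho\rangle$ with $\rho$ of order $m$. We show that $\C=\T$.
Otherwise some $u\in\T\setminus\C$ normalises $\C$. Each member of $\C$ already
commutes with another one, so $u$ commutes with none. Write $s^u=s\rho^b$ and
$\rho^u=\rho^a$. Then $(su)^2=\rho^b\neq1$. By maximality $b$ is even, and hence
$m\geq4$. The involution $z$ of $\langle\rho\rangle$ generates the centre of
$\langle s,u\rangle$, so $uz\in\T_u$. By (ii), $u$ does not centralise the
subgroup of order four of $\langle\rho\rangle$. Thus $a\equiv3\pmod4$, and the
congruence $(1-a)x\equiv b\pmod m$ has a solution. Then $u$ commutes with
$s\rho^x$, a contradiction.
\end{proof}

We return to the group $G$. A subgroup $P$ of prime order is \emph{special} if
it lies in a hyperelliptic subgroup. That subgroup is unique, and we denote it
by $H_P$. The next lemma extends to links a fact known for knots
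\cite{RZ,BFMPZ}.

\begin{Lemma}\label{lem:plocal}
For an odd prime $p$, a $p$-subgroup $Q\le G$ contains at most three special
subgroups, and they generate their direct product.
\end{Lemma}

\begin{proof}
Let $P\ne P'$ be commuting special subgroups of order $p$, and put $E=PP'$.
Their fixed-point sets are disjoint, since $E$ does not embed in $SO(3)$. We
claim that $E$ contains no third special subgroup $P''$. Otherwise $P'$ and
$P''$ induce the same group on $M/H_P$, and Lemmas~\ref{lem:TI}
and~\ref{lem:proj} give $h\in H_P$ with $P''=P'^h$. The element $h$ normalises
$E$ and acts on it as a transvection with centre $P$. We may take $h$ to be a
$p$-element. Similarly an element of $H_{P'}$ acts as a transvection with centre
$P'$. Together they induce $SL_2(p)$, so some $g\in G$ inverts $E$. Then $g$
normalises $H_P$, and $h^g=h^a$ with $a\equiv-1\pmod p$. But $h$ and $h^g$ act
in the same way on $E$, because $g$ acts as a scalar. This contradiction proves
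the claim.

Fix a special $P\le Q$. The image of $C_Q(P)$ in $N(H_P)/H_P$ has odd order, so
it has at most two axes and preserves each. Suppose that special subgroups
$P',P''\ne P$ of $C_Q(P)$ have the same axis in $M/H_P$. Then they have the same
image, so $P''\le P'(H_P\cap Q)$. This group has a cyclic subgroup of index $p$,
and its elements of order $p$ lie in $PP'$. By the claim, $P''=P'$. So $C_Q(P)$
contains at most two special subgroups besides $P$, and it normalises, hence
centralises, each of them.

Commutation is therefore an equivalence relation on the special subgroups of
$Q$. Each equivalence class has at most three members, and by the claim they
generate their direct product. If there are several classes,
Lemma~\ref{lem:growth} gives a special $P^*$ which permutes the members of
another class and fixes none of them. Then $p=3$, and $P^*$ and this class
generate $\ZZ/3\wr\ZZ/3$. The product of $P^*$ with the centre of that group
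contains three conjugates of $P^*$, against the claim.
\end{proof}

We shall use the following two known results. Here $O(G)$ is the largest normal
subgroup of odd order.

\begin{Theorem}[{\cite[Theorems 1 and 2]{Me1}}]\label{th:mecchia}
Suppose that an involution $\tau\in G$ has non-empty connected fixed-point set.
Let $E$ be the largest semisimple normal subgroup of $\tilde G=G/O(G)$.
\begin{enumerate}
\item If $E=1$, the quotient of $G$ by some solvable normal subgroup embeds in
$GL_4(2)\cong\AA_8$.
\item If $E\neq1$, then $\tilde G/E$ is solvable. If moreover $E$ contains the
image of $\tau$, then $E$ is $PSL_2(q)$ or $SL_2(q)\times_{\ZZ/2}SL_2(q')$, with
$q,q'\geq5$ odd.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{th:known}
Suppose that $G$ contains a hyperelliptic involution with $r$ axes, so that
$\dim H_1(M;\FF_2)=r-1$. Let $S$ be a Sylow $2$-subgroup of $G$.
\begin{enumerate}
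\item If $r\geq3$, the hyperelliptic involutions in $S$ generate a group which
has order two or is dihedral \cite[Proposition 1]{Me2}.
\item If $r\le2$, then $d(W)\le4$ for all $W\le S$ \cite{DH},
\cite[Theorem 1.1]{FM}.
\item If $r=1$, then $S$ embeds in $SO(4)$ in such a way that every subgroup has
fixed-point sets of the same dimension in $M$ and in $\Sp^3$ \cite{DH}.
\end{enumerate}
\end{Theorem}

\section{Linear fractional quotients}\label{sec:psl}

The next proof uses Thurston's count of the dimension of a representation
variety (\cite[Theorem 5.6]{Th}, \cite{CS}). We carry it out over a ring of
mixed characteristic, as in Mazur's deformation theory \cite{Ma}.

\begin{Proposition}\label{prop:psl}
Let $H\le G$ be hyperelliptic, and let $q$ be a power of an odd prime $p$ not
dividing $|H|$. Suppose that $\phi\colon G\to PSL_2(q)$ is onto and that some
point stabiliser has non-cyclic image. Then $q\le5$.
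\end{Proposition}

\begin{proof}
Suppose that $q>5$. Put $k=\overline{\FF}_p$, and let
$\bar\rho\colon\pi_G\to PGL_2(k)$ be induced by $\phi$. Let $\Lambda$ be the
ring of Witt vectors of $k$ with a primitive $p$-th root of unity adjoined.

\smallskip\noindent\textbf{Step 1: a lift of $\bar\rho$.}
Let $\Gamma\subset\Gamma_G$ be the singular graph for the action of $PSL_2(q)$
on $M/\ker\phi$. The label of an edge of $\Gamma$ is the order of the image of
its meridian under $\bar\rho$, so it is $p$ or prime to $p$. Suppose that
$\Gamma$ has $c$ circles and $e$ other edges. By hypothesis $e>0$. The exterior
$Y$ of $\Gamma$ in $M/G$ has $\chi(Y)=\chi(\Gamma)=-e/3$.

Its boundary has a component other than the $c$ tori around the circles. So $Y$
has a handle decomposition relative to these tori without $3$-handles. Hence
$\pi_1(Y)$ has a presentation with $g$ generators and $g-1-e/3$ relators, among
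which are the commutators $[\mu,\ell]$ of a meridian and a longitude of each
circle.

Let $\mathcal A$ be the local ring of the $\Lambda$-scheme $PGL_2^{\,g}$ at the
point given by $\bar\rho$. It is regular of dimension $3g+1$. Words in the
generators define elements of $PGL_2(\mathcal A)$, which we represent by
matrices. We impose the following equations, all satisfied by $\bar\rho$.
\begin{itemize}
\item Each relator other than the $c$ commutators is scalar. This gives three
equations for each such relator.
\item For each circle, the matrices $\bar\rho(\mu)$ and $\bar\rho(\ell)$ commute
or anticommute. In the first case we require $\ell$ to be a linear combination
of $1$ and $\mu$. This gives two equations, since $\bar\rho(\mu)$ is not scalar.
In the second case the label is $2$, and we require $\tr\ell=\tr\mu\ell=0$.
\item For each of the $e+c$ edges, with meridian $\mu$ and label $m$, we require
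$(\tr\mu)^2=(2+\zeta+\zeta^{-1})\det\mu$. Here $\zeta\in\Lambda$ is a primitive
$m$-th root of unity, chosen so that $\bar\rho$ is a solution.
\end{itemize}
The number of equations is $3(g-1-e/3)-c+(e+c)=3g-3$. Let $\mathcal D$ be the
quotient of $\mathcal A$ by a minimal prime over them. It is a local domain with
residue field $k$, and $\dim\mathcal D\geq4$ by Krull's height theorem.

Over the domain $\mathcal D$, the last equations imply that $\mu^m$ is scalar,
and that $\tr\mu=0$ if $m=2$. The equations for a circle then imply that
$\mu\ell=\pm\ell\mu$. We obtain a representation of the orbifold group of
$(M/G,\Gamma)$, which is a quotient of $\pi_G$. This gives a lift
$\rho\colon\pi_G\to PGL_2(\mathcal D)$ of $\bar\rho$.

\smallskip\noindent\textbf{Step 2: $\rho$ factors through $G$.}
Let $\mathfrak m$ be the maximal ideal of $\mathcal D$. Suppose that
$\rho(\pi_1M)\neq1$. By Krull's intersection theorem there is a largest $j\geq1$
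such that $\rho(\pi_1M)$ is trivial modulo $\mathfrak m^j$. Reduction modulo
$\mathfrak m^{j+1}$ gives a non-zero $G$-equivariant map
$$H_1(M;\FF_p)\longrightarrow V\otimes_k\mathfrak m^j/\mathfrak m^{j+1},$$
where $V=\mathfrak{pgl}_2(k)$ is the adjoint module. Since $p$ is odd, $V$ is
irreducible, so $H_1(M;k)$ maps onto $V$. Every element of $PGL_2(k)$ has the
eigenvalue $1$ on $V$, and $H$ is cyclic. So $H$ has non-zero coinvariants on
$H_1(M;k)$, contrary to Lemma~\ref{lem:gen}.

\smallskip\noindent\textbf{Step 3: the contradiction.}
If $\mathcal D$ has characteristic zero, the finite group $\rho(G)$ is cyclic,
dihedral or polyhedral. It cannot map onto $PSL_2(q)$.

So $\mathcal D$ has characteristic $p$, and is a local ring of an irreducible
subvariety $Z\subset PGL_2^{\,g}$ over $k$. The generic point of $Z$ is a
projective representation of the finite group $G$. It is irreducible, because
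its image is not solvable. Over an algebraic closure of $k(Z)$ it is therefore
conjugate to a representation defined over $k$. Thus $Z$ lies in the closure of
a single conjugation orbit, and $\dim\mathcal D\le3$. This contradicts Step 1.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Subgroups of odd order}

\begin{Proposition}\label{prop:odd}
There are at most three classes of hyperelliptic subgroups of odd order.
\end{Proposition}

\begin{proof}
Let $G$ be a counterexample of least order, with $H_1,\dots,H_4$ representing
four classes. No proper subgroup contains conjugates of all the $H_i$. In
particular the $H_i$ generate $G$. By Lemma~\ref{lem:gen}, $M/G\cong\Sp^3$ and
$\pi_G$ is generated by elements of odd order. So by \eqref{eq:dual},
\begin{equation}\label{eq:forest}
\Gamma_G^{ev}\ \text{contains no cycle.}
\end{equation}
Let $R$ be the solvable radical of $G$, and put $O=O(G)$. Hall's theorems have
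two consequences. First, every solvable quotient of $G$ has odd order, since the
preimage of a Hall $2'$-subgroup contains conjugates of all the $H_i$. Second,
each $H_i$ lies in a Hall $2'$-subgroup of $RH_i$, and so normalises a Hall
$2'$-subgroup of $R$. The latter are all conjugate, so by minimality they are
normal in $G$. Hence $R/O$ is a $2$-group.

\begin{Claim}\label{cl:list}
$G/R$ is one of $\AA_5$, $\AA_6$, $\AA_7$, $\AA_8$, $PSL_2(7)$,
$\AA_5\times\AA_5$.
\end{Claim}

By Proposition~\ref{prop:four}, an involution $\tau$ reverses an axis of some
$H_i$, and so inverts $H_i$. It induces a rotation of $M/H_i$, with axis $B$.
The fibre over a point of $B$ is either a point or a free $H_i$-orbit. Since
$|H_i|$ is odd, $\tau$ fixes exactly one point of each such fibre. So
$\Fix(\tau)\to B$ is a homeomorphism, and Theorem~\ref{th:mecchia} applies. The
group $G$ has even order, so it is not solvable.

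Suppose that $E=1$. A non-solvable subgroup of $\AA_8$ has just one non-abelian
composition factor, which is among the first five groups listed. Their outer
automorphism groups are $2$-groups, so $G/R$ is one of them.

Suppose that $E\neq1$. Then $\tilde G/E$ is solvable, hence of odd order, and
the image $\tilde\tau$ of $\tau$ lies in $E$. So $E$ is one of the two groups in
Theorem~\ref{th:mecchia}. The centraliser of $\tilde\tau$ in $\tilde G$ is the
image of $C(\tau)$. By \eqref{eq:forest} the circle $\Fix(\tau)$ is reversed by
some element, so $C(\tau)$ is solvable and generated by involutions. The
non-central involutions of $E$ form a single class, which contains $\tilde\tau$.
The Frattini argument gives $\tilde G=E\,C_{\tilde G}(\tilde\tau)$, and hence
$\tilde G=E$.

Let $\phi\colon G\to PSL_2(q)$ be the projection to a simple factor of $G/R$,
with $q$ a power of $p$. Then $\phi(\tau)\neq1$. If all point stabilisers had
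cyclic image, the singular set of the action on $M/\ker\phi$ would be a link
with a component of even label, contrary to \eqref{eq:forest}. By
Lemma~\ref{lem:plocal} some $|H_i|$ is prime to $p$.
Proposition~\ref{prop:psl} gives $q=5$, and the claim follows.

\begin{Claim}\label{cl:kernel}
Let $G/K$ be a non-abelian simple quotient, and suppose that $H_i\cap K\ne1$.
Then $N(H_i)$ maps onto $G/K$. Moreover $H_i\le K$ and $G/K\cong\AA_5$.
\end{Claim}

Take $P\le H_i\cap K$ of prime order. By Lemma~\ref{lem:plocal} and Sylow's
theorem, the conjugates of $P$ form at most three $K$-classes. The simple group
$G/K$ permutes these transitively, so there is only one. Thus
$G=KN(P)=KN(H_i)$. The image of $H_i$ in $G/K$ is cyclic and normal, hence
trivial. Finally $N(H_i)/H_i\le SO(4)$, which forces $G/K\cong\AA_5$.

\begin{Claim}\label{cl:embed}
Each $H_i$ embeds in a simple factor of $G/R$.
\end{Claim}

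Otherwise Claim~\ref{cl:kernel} shows that some $H=H_i$ lies in $R$, hence in
$O$, and that $G$ maps onto $\AA_5$. The preimage of $\AA_4$ is a proper
subgroup, so some $H'=H_j$ has image of order five. By Claim~\ref{cl:kernel},
$|H'|=5$. As above, the conjugates of $H$ form at most three $O$-classes. So
$G_1=ON(H)$ has index at most three in $G$. It contains $H'$ and maps onto
$\AA_5$.

The group $OH'$ has odd order and reverses no axis. By Lemma~\ref{lem:char}, all
axes of $H$ are $OH'$-translates of one axis $A$. The axes of the $O$-conjugates
of $H$ therefore form at most five $O$-orbits, which are permuted by $G_1$. So
the stabiliser of $A$ in $G_1$ maps onto a subgroup of index at most five in
$\AA_5$. This contradicts Remark~\ref{rem:axis}.

\begin{Claim}\label{cl:coprime}
The orders of the $H_i$ are pairwise coprime.
\end{Claim}

Suppose that a prime $p$ divides two of them. Let $Q$ be a Sylow $p$-subgroup of
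$G$, and let $\mathcal P$ be the set of subgroups of order $p$ in $Q$ which lie
in conjugates of the $H_i$. It has at most three members and at least two
$N(Q)$-orbits. So some $P\in\mathcal P$ is normalised by $N(Q)$. Take
$P'\in\mathcal P\setminus\{P\}$. Bars will denote images in $G/R$. The group
$N(Q)$ maps onto the normaliser of $\bar Q$, and $\bar P,\bar P'\ne1$ by
Claim~\ref{cl:embed}. There are three cases.

\smallskip\noindent\textbf{Case 1: $p=3$ and $G/R$ is $\AA_6$, $\AA_7$ or
$\AA_8$.} The normaliser of $\bar Q\cong(\ZZ/3)^2$ acts irreducibly, so it
cannot preserve $\bar P$.

\smallskip\noindent\textbf{Case 2: $G/R=\AA_5\times\AA_5$.} By
Claim~\ref{cl:embed}, $H_P=P$ and $H_{P'}=P'$, and $p\le5$. The normaliser of
$\bar Q$ inverts its two factors independently, so $\bar P$ lies in one of them.
By Claim~\ref{cl:kernel}, $N(P)$ maps onto $\AA_5$. Since $P$ and $P'$ commute,
Lemma~\ref{lem:proj} shows that $P'$ is transitive on the axes of $P$. So $P$
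has at most five axes, again contradicting Remark~\ref{rem:axis}.

\smallskip\noindent\textbf{Case 3: $G/R$ is simple and $|\bar Q|=p$.} The group
$P$ is central in $Q$, so $Q=P\times Q_0$ with $Q_0=Q\cap R$. By the Frattini
argument $N(Q_0)$ maps onto $G/R$. Its normal subgroup $C(Q_0)$ contains $P$, so
it also maps onto $G/R$. Now $Q$ is a Sylow subgroup of $Q_0C(Q_0)$, and by
Burnside's transfer theorem the normaliser of $\bar Q$ does not centralise it.
Hence some $g\in C(Q_0)\cap N(Q)$ acts non-trivially on $\bar Q$.

Write $\langle\mathcal P\rangle=P\times J$, where $J$ is generated by the other
members of $\mathcal P$. Both factors are $g$-invariant and map onto $\bar Q$,
so $g$ acts non-trivially on both. But $g$ centralises the subgroup
$\langle\mathcal P\rangle\cap Q_0$ of index $p$. This is a contradiction, and
Claim~\ref{cl:coprime} is proved.

\smallskip
The four orders divide $|G/R|$, which has at most three odd prime divisors. This
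contradicts Claim~\ref{cl:coprime}.
\end{proof}

\subsection{Subgroups of even order greater than two}

\begin{Proposition}\label{prop:even}
There are at most three classes of hyperelliptic subgroups of even order greater
than two.
\end{Proposition}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $G$. Consider the hyperelliptic subgroups of
even order greater than two whose Sylow $2$-subgroup lies in $S$, and let $\T$
be the set of their involutions. It suffices to show that $\T$ consists of at
most three $S$-classes. For $t\in\T$, let $H_t$ be the hyperelliptic subgroup
containing $t$. Let $U_t\le S$ be its Sylow $2$-subgroup and $r_t$ its number of
axes.

If two distinct hyperelliptic subgroups of even order greater than two fix a
common point, then both have order four and they generate $\SS_4$, by
Remark~\ref{rem:axis}. In particular distinct members of $\T$ have disjoint
fixed-point sets.

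\begin{Claim}\label{cl:commute}
If $s\in\T_t$, then $st$ acts freely and $[U_s,U_t]=1$.
\end{Claim}

Suppose that $st$ fixes a point $x$. The elements $s$ and $st$ induce the same
rotation of $M/H_t$. By Lemma~\ref{lem:proj}, $x$ is fixed by $s^h$ for some
$h\in H_t$. The stabiliser of $x$ in $H_t\langle s\rangle$ has order two, so
$st=s^h$. Replacing $h$ by its $2$-part, we find an element of $U_t$ which
exchanges $s$ and $st$. By symmetry an element of $U_s$ exchanges $t$ and $st$.
Together they induce $\SS_3$ on $\langle s,t\rangle$, which is impossible in
$S$.

So $st$ acts freely, and is not conjugate to $s$. Therefore $t\notin[U_t,s]$,
which means that $s$ centralises $U_t$. By Lemma~\ref{lem:TI}, $U_t$ normalises
$U_s$. By symmetry $U_s$ normalises $U_t$, and $U_s\cap U_t=1$.

\begin{Claim}\label{cl:parity}
All the numbers $r_t$ have the same parity.
\end{Claim}

Let $s\ne t$ be in $\T$, put $D=\langle s,t\rangle$, and let $z$ be the
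involution of $\langle st\rangle$. Since $tz\in\T_t$, the element $z$ acts
freely, and hence so does $\langle st\rangle$. Thus $\Gamma_D$ is a link. Let
$\alpha\in H^2(D;\FF_2)$ be the class of the dihedral group of order $2|D|$,
viewed as a central extension of $D$. Pull $\alpha$ back to the exterior of
$\Gamma_D$. It is non-zero on a boundary torus exactly when the group of that
torus has non-cyclic image in $D$. Such tori correspond bijectively to the
$z$-invariant axes of $s$ and of $t$. Their number is even, since the whole
boundary is null-homologous. The other axes are paired by $z$, so $r_s+r_t$ is
even.

\smallskip
Now fix $t$ with $\T_t\ne\emptyset$, and let $2^\kappa$ be the largest power of
two dividing $r_t$. For $s\in\T_t$, the cyclic group $N_{H_s}(H_t)$ is
transitive on the axes of $t$, by Lemma~\ref{lem:proj}. So every orbit of its
Sylow subgroup $U_s$ has size $2^\kappa$. The $2$-group $C_S(t)$ has an orbit
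$\Omega_t$ of size at most $2^\kappa$. Hence
\begin{equation}\label{eq:orbit}
|\Omega_t|=2^\kappa,\ \text{and $U_s$ is transitive on $\Omega_t$ for every }
s\in\T_t.
\end{equation}
Let $X\le SO(4)$ be the image of $\langle U_s:s\in\T_t\rangle$ in $N(H_t)/H_t$.
Let $\bar U_s$ be the image of $U_s$, and $B_s$ its axis.

\begin{Claim}\label{cl:X}
The circles $B_s$ are pairwise disjoint. The stabiliser $X_A$ of
$A\in\Omega_t$ is cyclic, and $X=X_A\bar U_s$ for each $s\in\T_t$. The set
$\T_t$ meets at most two $S$-classes.
\end{Claim}

If $B_s$ meets $B_{s'}$, then $\Fix(s^h)$ meets $\Fix(s')$ for some $h\in H_t$.
The group $H_tC_S(t)$ has a normal $2$-complement, so it contains no $\SS_4$.
Hence $s^h=s'$. By Claim~\ref{cl:commute} we may take $h$ of odd order. Then
$ss'=[s,h]$ has odd order and lies in $S$, so $s=s'$.

The quotient $\Sp^3/X$ is a $3$-sphere with orbifold group $X$, and all its
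labels are even. At any vertex, at most one half-edge is covered by a circle
$B_s$. If some edge were not covered by any $B_s$, such edges would contain a
cycle. Its character would be non-trivial on $X$ and would kill all the
generating subgroups $\bar U_s$. So the $B_s$ are the only axes of $X$, and the
singular set is a link. By \eqref{eq:dual} this link has $d(X)$ components.

The $B_s$ miss the image of $\Fix(t)$, so $X_A$ acts freely on a circle and is
cyclic. By \eqref{eq:orbit}, $X=X_A\bar U_s$. Thus $d(X)\le2$, and the $B_s$
form at most two orbits. This proves the claim.

\smallskip\noindent\textbf{Case 1: the $r_t$ are odd.}
Then $X=X_A$ is cyclic, so $|\T_t|\le1$ for all $t$. We may assume that
$|\T|\geq4$. If $s,t\in\T$ do not commute and $z$ is the central involution of
$\langle s,t\rangle$, then $\T_s=\{sz\}$ and $\T_t=\{tz\}$. Two commuting
members of $\T$ both fail to commute with any third. So there is a single
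involution $z$ with $\T_t=\{tz\}$ for all $t$. It is central in
$W=\langle\T\rangle$, and $t$ is conjugate to $tz$. It suffices to verify the
hypotheses of Lemma~\ref{lem:inv} for the image of $\T$ in $W/\langle z\rangle$.

Fix $t$. The other members of this image which commute with the image of $t$
come from the set $\Sigma$ of those $s\in\T$ which exchange $t$ and $tz$. The
action on $\{t,tz\}$ gives (ii). For (i), note that $C_S(t)$ preserves an axis
$A$ of $t$, because $r_t$ is odd. Fix $s\in\Sigma$. For $s'\in\Sigma$, the
product $ss'\in C_S(t)$ is $1$, or $z$, or has order at least four. Since $z$
acts freely, none of these reverses $A$. So these products generate a subgroup
$Y$ of the abelian group $G_A^+$, and $s$ inverts $Y$. The involutions of
$G_A^+$ are $t$, $tz$ and $z$, and $s$ centralises only the last. Thus $Y$ is
cyclic, $\Sigma=sY$ is a dihedral set, and (i) holds.

\smallskip\noindent\textbf{Case 2: the $r_t$ are even and all $U_t$ have order
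two.}
If $\T_t\ne\emptyset$, then $|\Omega_t|=2$ by \eqref{eq:orbit}. For $s\in\T_t$
the element $st$ acts on $\Omega_t$ as a transposition, which gives (ii) of
Lemma~\ref{lem:inv}. The group $X$ is generated by involutions lying outside the
cyclic subgroup $X_A$ of index two. So it is generated by two of them, and they
form a dihedral set. The map $\T_t\to X$ is injective by Claim~\ref{cl:X}, so
$\T_t$ is a dihedral set as well. Lemma~\ref{lem:inv} applies.

\smallskip\noindent\textbf{Case 3: the $r_t$ are even and
$\T'=\{t\in\T:|U_t|\geq4\}$ is non-empty.}
Fix $t\in\T'$. In a cyclic or dihedral group, the elements of order at least
four generate a cyclic subgroup. So the $\bar U_s$ with $s\in\T'\cap\T_t$ lie in
a maximal torus. By Remark~\ref{rem:sphere} and Claim~\ref{cl:X}, the set
$\C=\{t\}\cup(\T'\cap\T_t)$ consists of at most three commuting involutions. If
$\C\ne\T'$, Lemma~\ref{lem:growth} gives $s\in\T'\setminus\C$ such that $U_s$
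permutes the groups $U_c$, $c\in\C$. Being a square in $U_s$, the element $s$
fixes each of them, so $s\in\C$. This contradiction shows that $\T'=\C$.

Suppose that some $s\in\T$ does not commute with $t$. Then $|U_s|=2$, and $t^s$
commutes with $t$. Put $z=tt^s$, so that $sz=s^t\in\T_s$. By \eqref{eq:orbit},
$|\Omega_s|=2$ and $z$ acts on $\Omega_s$ as a transposition. But if $u\in U_t$
has order four, then $uu^s$ centralises $s$ and has square $z$. This is
impossible. So $\T=\{t\}\cup\T_t$, and Claim~\ref{cl:X} completes the proof.
\end{proof}

\subsection{The bound nine}

Suppose that $G$ has at least ten classes of hyperelliptic subgroups. We may
assume that these subgroups generate $G$. Let $a$ be the number of classes of
order two. By Propositions~\ref{prop:odd} and~\ref{prop:even}, $a\geq4$ and at
least seven classes have even order. A dihedral group has at most three classes
of involutions, so $r\le2$ in Theorem~\ref{th:known}.

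As in \cite{Re,MR}, we study the quotient by a $2$-group. Let $S$ be any Sylow
$2$-subgroup, and let $W$ be generated by the elements of $S$ which have fixed
points. Then $M/W\cong\Sp^3$ by Lemma~\ref{lem:gen}. By \eqref{eq:dual}, the
first Betti number $\beta$ of $\Gamma_W$ satisfies
$$\beta=\dim H^1(\pi_W;\FF_2)\le d(W)+r-1\le r+3.$$
Each edge determines a class of involutions, namely that of the involution in
its isotropy group. So each class of even order occupies at least one edge, and
different classes occupy different edges. A union of $k$ connected trivalent
graphs and $c$ circles, with first Betti number $\beta$, has
\begin{equation}\label{eq:edges}
3\beta-3k-2c
\end{equation}
edges.

\smallskip\noindent\textbf{Step 1: $r=1$, $d(W)=4$, and some class has odd
order.}
Suppose that $r=2$. Then $G$ acts trivially on $H_1(M;\FF_2)\cong\FF_2$, so by
Lemma~\ref{lem:gen} no class has odd order. Hence $\Gamma_W$ has at least ten
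edges. So $\beta=5$, there are at most twelve edges, and some
$\chi\in H^1(\pi_W;\FF_2)$ is non-trivial on $\pi_1(M)$.

Let $\tau\in W$ be hyperelliptic. The elliptic involutions of
$\pi_{\langle\tau\rangle}$ generate that group, and $\pi_1(M)$ consists of the
products of an even number of them. If $\Fix(\tau)$ covered only one edge, they
would all be conjugate in $\pi_W$, and $\chi$ would vanish on $\pi_1(M)$. So
each of the $a$ classes of involutions occupies at least two edges. There are
then at most $12-a\le8$ classes, a contradiction.

Thus $r=1$ and $\beta\le d(W)\le4$. There are at most nine edges, so some
hyperelliptic subgroup $H$ has odd order. There are at least seven edges, so
$\beta=d(W)=4$.

\smallskip\noindent\textbf{Step 2: the structure of $W$.}
Embed $S$ in $SO(4)$ as in Theorem~\ref{th:known}. Let $Q_1$ and $Q_2$ be the
intersections of $W$ with the two factors $\Sp^3$. Each is cyclic or generalised
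quaternion, and each quotient $W/Q_i\le SO(3)$ has two generators. Since
$d(W)=4$, the group $Q_i$ is generalised quaternion and $W$ acts trivially on
its Frattini quotient. A larger $2$-subgroup of $\Sp^3$ normalising $Q_i$ would
act non-trivially on that quotient. Hence $W=Q_1\times_{\ZZ/2}Q_2$.

The central involution $z$ acts freely. The other involutions of $W$ are the
products $xy$, with $x\in Q_1$ and $y\in Q_2$ of order four, and they have fixed
points. Each $Q_i$ has three classes of elements of order four, so these
involutions form nine $W$-classes. By \eqref{eq:edges}, $\Gamma_W$ has six
vertices and nine edges, one edge for each class.

\smallskip\noindent\textbf{Step 3: no point stabiliser is polyhedral.}
Otherwise there is a four-group $V$ which has a fixed point and on which $N(V)$
induces an automorphism of order three. Choose $S$ to contain a Sylow
$2$-subgroup of $N(V)$. Then $V=\{1,x_1y_1,x_2y_2,x_3y_3\}\le W$, where the
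$x_i$ and the $y_i$ generate quaternion subgroups of order eight in $Q_1$ and
$Q_2$. Let $T$ be the product of these two subgroups, of order $32$.

The centraliser of $V$ in $SO(4)$ is $F=V\times\langle z\rangle$, so $F$ is a
Sylow $2$-subgroup of $C(V)$. The group $N(F)$ fixes $z$, the only involution of
$F$ acting freely. By the Frattini argument it induces an automorphism of order
three on $F/\langle z\rangle$. The kernel of its action on $F/\langle z\rangle$
contains $T$, and contains $C(F)$ with index at most four. So $T$ is a Sylow
$2$-subgroup of this kernel. A second Frattini argument gives an element
$\alpha$ of odd order which normalises $T$ and $F$ and acts with order three on
$F/\langle z\rangle$.

The group $T$ has exactly two quaternion subgroups of order eight, so $\alpha$
normalises both. It permutes the pairs $\pm x_i$ cyclically, and likewise the
pairs $\pm y_j$. The $3\times3$ array of pairs $\pm x_iy_j$ thus splits into
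three $\alpha$-orbits, each meeting every row and every column.

If $Q_1$ or $Q_2$ has order eight, the array meets at least six of the nine
$W$-classes, and these fuse to at most three $G$-classes. Otherwise it meets
four $W$-classes. One of them contains a $2\times2$ block of the array, which
meets every $\alpha$-orbit, so all four fuse. In both cases $G$ has at most six
classes of involutions with fixed points. But there are at least seven classes
of even order.

\smallskip\noindent\textbf{Step 4: $G=O(G)S$ and $d(S)=4$.}
By Step 3, the vertices of $\Gamma_G^{ev}$ have valence two or three. The two
edges at a vertex of valence two determine the same class of involutions. After
suppressing these vertices, at least seven edges remain. By \eqref{eq:edges} and
\eqref{eq:dual}, $\dim H^1(\pi_G;\FF_2)\geq4$. As $H$ has odd order, all these
characters factor through $G$, by Lemma~\ref{lem:gen}. The restriction
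$H^1(G;\FF_2)\to H^1(S;\FF_2)$ is injective and $d(S)\le4$. So it is an
isomorphism, and $d(S)=4$. By Tate's theorem \cite{Ta}, such an isomorphism
implies that $G$ has a normal $2$-complement.

\smallskip\noindent\textbf{Step 5: the contradiction.}
By Step 3 and Corollary~\ref{cor:nopoly}, $a\geq7$. So at most two edges of
$\Gamma_W$ belong to involutions which are not hyperelliptic, and one of the six
vertices lies on neither of them. Its isotropy group contains a four-group whose
three involutions are hyperelliptic. For odd $p$, each of them acts as $-1$ on
$H_1(M;\FF_p)$, by Lemma~\ref{lem:gen}. Their product is trivial, so
$H_1(M;\FF_p)=0$.

Let $P\le H$ have prime order $p$. By Smith theory $\Fix(H)=\Fix(P)$ is
connected, so the branch set of $H$ is a non-trivial knot. By
Remark~\ref{rem:sphere}, $N(H)/H$ acts faithfully on this knot, and so is cyclic
or dihedral. The group $S$ normalises a Sylow $p$-subgroup of $O(G)$, which
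contains at most three conjugates of $P$ by Lemma~\ref{lem:plocal}. After
replacing $H$ by a conjugate, $N_S(H)$ therefore has index at most two in $S$.
It embeds in $N(H)/H$, so $d(S)\le3$. This contradicts Step 4, and
Theorem~\ref{th:main} is proved. \qed

\section{Proof of Theorem~\ref{th:simple}}\label{sec:simple}

If $M\cong\Sp^3$ the statement follows from Remark~\ref{rem:sphere}. Otherwise,
by \cite[Theorem 1.4]{FM}, the simple group $G$ is $PSL_2(q)$ with $q$ odd, or
one of $\AA_7$, $M_{11}$, $PSU_3(3)$, $PSL_3(5)$. Each of these has a single
class of involutions. So $G$ contains a four-group $\{1,s,t,st\}$ whose
involutions are all hyperelliptic.

If $\Fix(s)$ and $\Fix(t)$ were disjoint, Lemma~\ref{lem:proj} would give
$\Fix(st)\subset\Fix(s)$, contrary to Lemma~\ref{lem:TI}. So the four-group
fixes a point. For $G=PSL_2(q)$, Proposition~\ref{prop:psl} now gives $q=5$.

As in Step 5 above, $M$ is a $\ZZ/p$-homology sphere for every odd prime $p$.
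Let $P\le G$ have order $p$, and suppose that $g\in N(P)$ acts on $P$ by
$x\mapsto x^b$. If $P$ has fixed points, they form a circle, and $b\equiv\pm1$
modulo $p$ by Remark~\ref{rem:axis}. If $P$ acts freely, $g$ preserves the Euler
class of the action, which generates $H^4(P;\FF_p)$, so again $b^2\equiv1$. But
the four remaining groups contain non-abelian subgroups of orders $7\cdot3$,
$11\cdot5$, $7\cdot3$ and $31\cdot3$ respectively. They are therefore excluded.
\qed

\section{Appendix: examples}

We use the abelian construction of \cite{RZ}. Let $L$ be the alternating chain
link $6^3_1$. It is hyperbolic, and any two of its three components form a Hopf
link. Label the components by distinct integers $n_1,n_2,n_3$. If these are
large, the resulting orbifold is hyperbolic, by Thurston's Dehn filling theorem
\cite{Th}. Let $M$ be its cover with deck group $H_1\times H_2\times H_3$, where
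$H_i\cong\ZZ/n_i$ is generated by the $i$-th meridian. Then $M$ is a closed
hyperbolic manifold.

The quotient $M/H_1$ is the $(\ZZ/n_2\times\ZZ/n_3)$-cover of $\Sp^3$ branched
along a Hopf link, so it is $\Sp^3$. Thus $H_1$ is hyperelliptic, with
$\gcd(n_2,n_3)$ axes, and similarly for $H_2$ and $H_3$. The three covers have
different degrees. Taking the $n_i$ all odd, or all even, shows that the last
two bounds of Theorem~\ref{th:hyp} are attained. Together with \cite{Ka}, this
completes the proof of that theorem.

Finally, take $n_1$ and $n_2$ coprime. For every subgroup $J\le H_2$, the group
$H_1\times J$ is cyclic and $M/(H_1\times J)\cong\Sp^3$. The number of these
covers is the number of divisors of $n_2$. So there is no universal bound for
cyclic covers which are not totally ramified, in agreement with a remark in
\cite{Me1}.

\begin{thebibliography}{BFMPZ}
\footnotesize

\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space
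of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968),
299--301.

\bibitem[BFMPZ]{BFMPZ} M. Boileau, C. Franchi, M. Mecchia, L. Paoluzzi and
B. Zimmermann, \emph{Finite group actions on 3-manifolds and cyclic branched
covers of knots}, J. Topol. \textbf{11} (2018); arXiv:1506.01895.

\bibitem[BLP]{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of
3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

\bibitem[CS]{CS} M. Culler and P. B. Shalen, \emph{Varieties of group
representations and splittings of 3-manifolds}, Ann. of Math. \textbf{117}
(1983), 109--146.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with
surgery and applications to finite group actions on geometric 3-manifolds},
Geom. Topol. \textbf{13} (2009), 1129--1173.

\bibitem[DH]{DH} R. M. Dotzel and G. C. Hamrick, \emph{$p$-group actions on
homology spheres}, Invent. Math. \textbf{62} (1981), 437--442.

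\bibitem[FM]{FM} M. L. Frisch Sbarra and M. Mecchia, \emph{The 2-rank of finite
groups acting on hyperelliptic 3-manifolds}, arXiv:2312.13251.

\bibitem[Ka]{Ka} A. Kawauchi, \emph{Topological imitations and
Reni--Mecchia--Zimmermann's conjecture}, Kyungpook Math. J. \textbf{46} (2006),
1--9.

\bibitem[Ma]{Ma} B. Mazur, \emph{Deforming Galois representations}, in Galois
groups over $\QQ$, MSRI Publ. \textbf{16}, Springer, 1989, 385--437.

\bibitem[Me1]{Me1} M. Mecchia, \emph{Finite groups acting on 3-manifolds and
cyclic branched coverings of knots}, Geom. Topol. Monogr. \textbf{14} (2008),
393--416.

\bibitem[Me2]{Me2} M. Mecchia, \emph{Finite groups acting on hyperelliptic
3-manifolds}, J. Knot Theory Ramifications \textbf{29} (2020); arXiv:1805.06331.

\bibitem[MR]{MR} M. Mecchia and M. Reni, \emph{Hyperbolic 2-fold branched
coverings of links and their quotients}, Pacific J. Math. \textbf{202} (2002),
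429--447.

\bibitem[MZ]{MZ} M. Mecchia and B. Zimmermann, \emph{The number of knots and
links with the same 2-fold branched covering}, Quart. J. Math. \textbf{55}
(2004), 69--76.

\bibitem[P]{P} L. Paoluzzi, \emph{Characterising knots by their branched
coverings}, arXiv:2601.02148.

\bibitem[Re]{Re} M. Reni, \emph{On $\pi$-hyperbolic knots with the same 2-fold
branched coverings}, Math. Ann. \textbf{316} (2000), 681--697.

\bibitem[RZ]{RZ} M. Reni and B. Zimmermann, \emph{Hyperbolic 3-manifolds as
cyclic branched coverings}, Comment. Math. Helv. \textbf{76} (2001), 300--313.

\bibitem[Ta]{Ta} J. Tate, \emph{Nilpotent quotient groups}, Topology \textbf{3}
(1964), suppl.~1, 109--111.

\bibitem[Th]{Th} W. P. Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Z]{Z} B. Zimmermann, \emph{On hyperbolic knots with homeomorphic cyclic
branched coverings}, Math. Ann. \textbf{311} (1998), 665--673.

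\end{thebibliography}
\end{document}
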